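\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf R}
\newcommand{\E}{\mathbf E}
\newcommand{\Prob}{\mathbf P}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\wm}{\mathcal M_\alpha}
\newcommand{\mom}{\mathfrak M_2}
\newcommand{\Xb}{\overline X}
\newcommand{\mb}{\overline m}
\newcommand{\rb}{\overline\rho}
\newcommand{\avg}{\frac1J\sum_{j=1}^J}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Law}{Law}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{A short proof of uniform-in-time propagation of chaos\\
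for Consensus-Based Optimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gerber, Hoffmann, Kim and Vaes showed that the $J$-particle system of
Consensus-Based Optimization (CBO) remains within mean-square distance
$O(1/J)$ of its mean-field limit at all times. We give a short proof of their
theorem that involves second moments only. It combines the decay of the
mean-field variance with one estimate for weighted averages of an i.i.d.\
sample, which follows from the Efron--Stein inequality. No moment decay or
concentration estimate for the interacting system is needed. The argument also
strengthens the theorem: the initial law need only have finite variance,
stronger noise is allowed, and the supremum over time can be taken inside the
expectation. Our prefactor is explicit, is no larger than the original one,
and has no explicit dependence on the dimension when the noise is anisotropic.
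\end{abstract}

\section{Introduction}

\subsection{Overview}

Consensus-Based Optimization~\cite{PTTM} searches for the minimum of a function
without evaluating its derivatives. It moves a cloud of particles towards an
average of their positions in which low function values carry more weight, and
perturbs them by a noise that fades as the cloud contracts. Its main
convergence guarantees~\cite{CCTT,FKR} are proved for the limit of infinitely
many particles and describe large times. To transfer them to a finite cloud,
one wants a bound on the mean-field error that does not deteriorate with time.

For the unmodified algorithm, such a bound was obtained by Gerber, Hoffmann,
Kim and Vaes~\cite[Theorem~2.1]{GHKV}. Their proof rests on a sequence of
moment and concentration estimates for the particle system and for its limit.
In this note we prove the same theorem, in a stronger form, without most of
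these estimates.

\subsection{Mathematical setting}\label{sub:setting}

Fix $f\colon\R^d\to\R$, $\alpha\ge0$ and $\sigma\ge0$. The CBO system with $J$
particles is
\begin{equation}\label{eq:cbo}
  \dd X^j_t=-(X^j_t-m_t)\,\dd t+\sigma S(X^j_t-m_t)\,\dd W^j_t,
  \qquad m_t:=\wm\biggl(\avg\delta_{X^j_t}\biggr),
\end{equation}
where $W^1,W^2,\dots$ are independent standard Brownian motions in $\R^d$ and
\[
  \wm(\mu):=\frac{\int x\,\e^{-\alpha f(x)}\,\mu(\dd x)}
                 {\int \e^{-\alpha f(x)}\,\mu(\dd x)}
\]
is the weighted mean of $\mu$. The noise is either isotropic, $S(x)=|x|I_d$,
or anisotropic~\cite{CJLZ}, $S(x)=\diag(x_1,\dots,x_d)$. Setting $\tau(S)=d$ in
the first case and $\tau(S)=1$ in the second, we have
\begin{equation}\label{eq:S}
  S(0)=0,\qquad \|S(x)-S(y)\|_{\rm F}^2\le\tau(S)\,|x-y|^2 .
\end{equation}
Our assumptions on the objective are those of~\cite{GHKV}.

\begin{assumption}\label{as:bounded}
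There are real numbers $\underline f,\overline f$ such that
$\underline f\le f\le\overline f$ on $\R^d$.
\end{assumption}

\begin{assumption}\label{as:lip}
There is $L_f<\infty$ such that $|f(x)-f(y)|\le L_f|x-y|$ for all
$x,y\in\R^d$.
\end{assumption}

The initial positions $X^j_0$ are i.i.d.\ with law
$\rb_0\in\mathcal P_2(\R^d)$ and independent of the Brownian motions. Each
particle is compared with the mean-field particle that has the same starting
point and the same noise:
\begin{equation}\label{eq:mf}
  \dd\Xb^j_t=-(\Xb^j_t-\mb_t)\,\dd t+\sigma S(\Xb^j_t-\mb_t)\,\dd W^j_t,
  \qquad \Xb^j_0=X^j_0,
\end{equation}
where $\mb_t:=\wm(\rb_t)$ and $\rb_t:=\Law(\Xb^j_t)$.

Both equations are well posed in this setting~\cite[Theorems~2.2
and~2.3]{GHV}. More precisely, \eqref{eq:cbo} has a unique strong solution,
and \eqref{eq:mf} has a unique strong solution with $t\mapsto\mb_t$
continuous, which satisfies $\E\sup_{t\le T}|\Xb^j_t|^2<\infty$ for all
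$T<\infty$. Also $\E\sup_{t\le T}|X^j_t|^2<\infty$, because
$|m_t|\le\max_j|X^j_t|$ and so the coefficients of~\eqref{eq:cbo} grow at most
linearly. By uniqueness, the processes $\Xb^j$ are i.i.d.\ and the pairs
$(X^j,\Xb^j)$, $1\le j\le J$, are exchangeable.

\subsection{Propagation of chaos}

The comparison of \eqref{eq:cbo} with \eqref{eq:mf} is the synchronous coupling
of McKean and Sznitman~\cite{Sznitman}. Malrieu~\cite{Malrieu01,Malrieu03}
used it to obtain time-uniform bounds for convex interactions, working with
centered particles when there is no confinement. For CBO the obstacle is that
$\wm$ is only locally Lipschitz in the Wasserstein distance. On finite time
intervals, the mean-field limit was proved by compactness in~\cite{HQ}, with a
rate on an event of high probability in~\cite{FKR}, and with the Monte Carlo
rate in~\cite{GHV}. The time-uniform results of~\cite{HK} and~\cite{BEZ}
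concern a rescaled and a truncated version of the dynamics, respectively.

The closest earlier work is~\cite{GHKV}. Its authors observed that the local
Lipschitz constant of $\wm-\mathcal M$, where $\mathcal M$ is the ordinary
mean, is proportional to the standard deviations of the two measures being
compared. These decay exponentially, so the coefficient in Gr\"onwall's
inequality is integrable in time. We keep this mechanism. However, the
empirical standard deviations are random and correlated with the coupling
error. To separate the two, \cite{GHKV} proves concentration inequalities
along the whole trajectory for both systems, and controls the exceptional event
by the decay of eighth centered moments and by time-uniform bounds on eighth
raw moments.

This strategy has since been adapted to regularized weights~\cite{CLS}, to
minimax problems~\cite{BDEZ} and to second-order CBO~\cite{HHK}. These works
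also rely on moments of order higher than two, and we know of no proof of the
theorem of~\cite{GHKV} that avoids them.

\subsection{Our contributions}

We reprove \cite[Theorem~2.1]{GHKV} with two changes. First, we split the
error in the weighted mean so that only the spread of the \emph{independent}
particles appears. Second, we replace this random spread by its deterministic
counterpart through an inequality at a fixed time (Lemma~\ref{lem:random}).
The rest is It\^o's isometry and the inequalities of Doob and Gr\"onwall. No
lemma of~\cite{GHKV} is invoked. Table~\ref{tab} compares the two statements.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{lcc}
\toprule
 & \cite[Theorem 2.1]{GHKV} & Theorem~\ref{thm:main}\\
\midrule
Moments of $\rb_0$ assumed & all orders & order two\\
Condition on the noise
  & $(6+3\tau(S))\,\sigma^2(1+\sqrt K)^2<2$ & $\tau(S)\,\sigma^2K<2$\\
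Quantity of order $1/J$
  & $\sup_{t\ge0}\E|X^j_t-\Xb^j_t|^2$ & $\E\sup_{t\ge0}|X^j_t-\Xb^j_t|^2$\\
\bottomrule
\end{tabular}
\caption{Time-uniform estimates for the unmodified CBO dynamics, with
$K=\e^{\alpha(\overline f-\underline f)}$.}
\label{tab}
\end{table}

\paragraph{Plan of the paper.}
Section~\ref{sec:main} contains the theorem and the auxiliary estimates behind
it. Section~\ref{sec:proof} derives the theorem from these estimates,
Section~\ref{sec:conclusion} discusses its limitations, and
Section~\ref{sec:aux} proves the estimates. Appendix~\ref{app:ES} states the
Efron--Stein inequality, and Appendix~\ref{app:constants} compares our
prefactor with that of~\cite{GHKV}.

\subsection{Notation}

\begin{itemize}
\item We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|_{\rm F}$ for
the Frobenius norm. For a random vector $Z$, we set $\|Z\|_2=(\E|Z|^2)^{1/2}$
and $\Var Z=\E|Z-\E Z|^2$.
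\item The set of probability measures with finite second moment is
$\mathcal P_2(\R^d)$. If $Z$ has law $\rho$, then $\mom(\rho):=\Var Z$.
\item We abbreviate
\[
  K:=\e^{\alpha(\overline f-\underline f)},\qquad L:=\alpha L_f,\qquad
  \theta:=\tau(S)\sigma^2,\qquad
  \omega(x):=\e^{-\alpha(f(x)-\underline f)} .
\]
The weight $\e^{-\alpha f}$ may be replaced by $\omega$ in the definition of
$\wm$. Assumptions~\ref{as:bounded} and~\ref{as:lip}, which are in force
throughout, give
\begin{equation}\label{eq:omega}
  K^{-1}\le\omega\le1,\qquad
  |\omega(x)-\omega(y)|\le\min\{1,\,L|x-y|\}.
\end{equation}
\end{itemize}

\section{Main result}\label{sec:main}

\subsection{Uniform-in-time propagation of chaos}

\begin{theorem}\label{thm:main}
Let $f$ satisfy Assumptions~\ref{as:bounded} and~\ref{as:lip}, let
$\rb_0\in\mathcal P_2(\R^d)$, and suppose that $K\theta<2$. Then, for all
$J\ge1$ and $1\le j\le J$, the solutions of \eqref{eq:cbo} and \eqref{eq:mf}
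satisfy
\begin{equation}\label{eq:main}
  \E\Bigl[\,\sup_{t\ge0}\bigl|X^j_t-\Xb^j_t\bigr|^2\Bigr]
  \le\frac{A\,\e^{KL^2A}}{J},
\end{equation}
where
\begin{equation}\label{eq:A}
  A:=\frac{8K^2}{\gamma}
     \biggl(\frac{\gamma^{-1/2}+2\theta^{1/2}}{1-q}\biggr)^{2}\mom(\rb_0),
  \qquad \gamma:=1-\frac{K\theta}{2},
  \qquad q:=\sqrt{\frac{K\theta}{2-\gamma}} .
\end{equation}
\end{theorem}

The condition $K\theta<2$ ensures that $0<\gamma\le1$ and $0\le q<1$.

\begin{remark}
The noise condition of~\cite{GHKV}, shown in Table~\ref{tab}, implies
$K\theta<2/3$. Under that condition $A\e^{KL^2A}$ is at most the constant
$C_{\rm MFL}$ of~\cite{GHKV}; see Appendix~\ref{app:constants}. Hence
Theorem~\ref{thm:main} contains \cite[Theorem~2.1]{GHKV}, including its
explicit prefactor. The dimension appears in \eqref{eq:A} only through
$\tau(S)$, which equals $1$ for anisotropic noise.
\end{remark}

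\begin{remark}
The rate is optimal. For $\alpha=\sigma=0$ one has
$X^j_t-\Xb^j_t=(1-\e^{-t})\frac1J\sum_k(X^k_0-\E X^k_0)$. The left-hand side
of \eqref{eq:main} is then $\mom(\rb_0)/J$, and the right-hand side is
$8\,\mom(\rb_0)/J$.
\end{remark}

\subsection{Comments on the proof strategy}

Let $p^j_t:=\omega(X^j_t)/\sum_k\omega(X^k_t)$ be the weights of the
interacting particles. We write the error in the weighted mean as
\begin{equation}\label{eq:split}
  m_t-\mb_t=\sum_{k=1}^Jp^k_t\bigl(X^k_t-\Xb^k_t\bigr)+\xi_t,
  \qquad \xi_t:=\sum_{k=1}^Jp^k_t\,\Xb^k_t-\mb_t .
\end{equation}
The first term is a convex combination of the individual errors. It cancels
whatever these errors have in common, and what remains is damped by the drift.
In the second term, the interacting particles enter only through bounded
weights. Three estimates, proved in Section~\ref{sec:aux}, make this precise.

\begin{itemize}
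\item \textbf{Bounded reweighting} (Lemma~\ref{lem:reweight}). If
$z^1,\dots,z^J\in\R^d$ and $p^1,\dots,p^J\in[0,K/J]$ sum to one, then
\begin{equation}\label{eq:reweight}
  \avg\Bigl|z^j-\sum_{k=1}^Jp^kz^k\Bigr|^2\le\frac KJ\sum_{j=1}^J|z^j|^2 .
\end{equation}

\item \textbf{Decay of the mean-field variance} (Lemma~\ref{lem:decay}). For
all $t\ge0$,
\begin{equation}\label{eq:decay}
  \mom(\rb_t)\le\e^{-2\gamma t}\,\mom(\rb_0).
\end{equation}

\item \textbf{Monte Carlo estimate with perturbed weights}
(Lemma~\ref{lem:MC}). For all $t\ge0$,
\begin{equation}\label{eq:MC}
  \E|\xi_t|^2\le8K^2\,\mom(\rb_t)
  \biggl(\frac1J+\frac{KL^2}{J}\sum_{j=1}^J\E\bigl|X^j_t-\Xb^j_t\bigr|^2\biggr).
\end{equation}
This holds for any joint law, provided that the $\Xb^j_t$ are i.i.d. The factor
$\mom(\rb_t)$ is deterministic, so no exceptional event has to be removed.
\end{itemize}

\section{Proof of the main result}\label{sec:proof}

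\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set
\[
  \Delta^j_t:=X^j_t-\Xb^j_t,\qquad
  R^j_t:=\Delta^j_t-(m_t-\mb_t),\qquad
  G^j_t:=\sigma S(X^j_t-m_t)-\sigma S(\Xb^j_t-\mb_t).
\]
Subtracting \eqref{eq:mf} from \eqref{eq:cbo} and using \eqref{eq:S}, we get
\begin{equation}\label{eq:error}
  \dd\Delta^j_t=-R^j_t\,\dd t+G^j_t\,\dd W^j_t,\qquad
  \Delta^j_0=0,\qquad \|G^j_t\|_{\rm F}^2\le\theta|R^j_t|^2 .
\end{equation}
By Section~\ref{sub:setting}, the quantities
\[
  \mathcal E_T:=\E\sup_{t\le T}|\Delta^j_t|^2,\qquad
  r_t:=\|R^j_t\|_2,\qquad
  I_T:=\int_0^T\e^{\gamma t}r_t^2\,\dd t
\]
are finite and do not depend on $j$.

\paragraph{Bounding $\mathcal E_T$.}
Integrate \eqref{eq:error}. The inequalities of Minkowski and Doob, followed by
Cauchy--Schwarz in time, give
\begin{equation}\label{eq:EI}
  \mathcal E_T^{1/2}
  \le\int_0^Tr_t\,\dd t+2\biggl(\theta\int_0^Tr_t^2\,\dd t\biggr)^{1/2}
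  \le\bigl(\gamma^{-1/2}+2\theta^{1/2}\bigr)I_T^{1/2}.
\end{equation}

\paragraph{Bounding $I_T$.}
Variation of constants in \eqref{eq:error} yields
\[
  \Delta^j_t=\int_0^t\e^{-(t-s)}(m_s-\mb_s)\,\dd s+N^j_t,
  \qquad N^j_t:=\int_0^t\e^{-(t-s)}G^j_s\,\dd W^j_s .
\]
The first integral is the same for all $j$, and the weights $p^k_t$ sum to one.
Hence, by \eqref{eq:split},
\[
  R^j_t=N^j_t-\sum_{k=1}^Jp^k_tN^k_t-\xi_t .
\]
Since $0\le p^k_t\le K/J$ by \eqref{eq:omega}, we may apply
\eqref{eq:reweight} to each realization. Using the triangle inequality for the
norm $(\frac1J\sum_j\E|\cdot|^2)^{1/2}$, and then It\^o's isometry, we obtain
\begin{equation}\label{eq:r}
  r_t\le\biggl(\frac KJ\sum_{j=1}^J\E|N^j_t|^2\biggr)^{1/2}+\|\xi_t\|_2
  \le\biggl(K\theta\int_0^t\e^{-2(t-s)}r_s^2\,\dd s\biggr)^{1/2}+\|\xi_t\|_2 .
\end{equation}
By Fubini's theorem,
\[
  K\theta\int_0^T\e^{\gamma t}\int_0^t\e^{-2(t-s)}r_s^2\,\dd s\,\dd t
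  \le\frac{K\theta}{2-\gamma}\,I_T=q^2I_T .
\]
Taking the norm of \eqref{eq:r} in $L^2([0,T],\e^{\gamma t}\dd t)$ and moving
$qI_T^{1/2}$ to the left, we find
\begin{equation}\label{eq:Ixi}
  (1-q)\,I_T^{1/2}
  \le\biggl(\int_0^T\e^{\gamma t}\,\E|\xi_t|^2\,\dd t\biggr)^{1/2}.
\end{equation}

\paragraph{Conclusion.}
By \eqref{eq:decay} and \eqref{eq:MC},
\[
  \E|\xi_t|^2\le8K^2\,\mom(\rb_0)\,\e^{-2\gamma t}
  \bigl(J^{-1}+KL^2\mathcal E_t\bigr).
\]
Combining this with \eqref{eq:EI}, \eqref{eq:Ixi} and the definition of $A$
gives
\[
  \mathcal E_T
  \le A\int_0^T\gamma\e^{-\gamma t}\bigl(J^{-1}+KL^2\mathcal E_t\bigr)\,\dd t
  \le\frac AJ+KL^2A\int_0^T\gamma\e^{-\gamma t}\,\mathcal E_t\,\dd t .
\]
Since $\int_0^\infty\gamma\e^{-\gamma t}\,\dd t=1$, Gr\"onwall's inequality
shows that $\mathcal E_T\le A\e^{KL^2A}/J$ for every $T$. Letting $T\to\infty$
proves \eqref{eq:main} by monotone convergence.
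\end{proof}

\section{Conclusion and perspectives}\label{sec:conclusion}

The time-uniform mean-field limit for CBO follows from second-moment
calculations alone. The estimates use the noise only through \eqref{eq:S} and
the objective only through \eqref{eq:omega}.

Two limitations of~\cite{GHKV} remain. The objective must be bounded, and the
dependence on $\alpha$ is poor: the admissible noise is exponentially small in
$\alpha$, and the prefactor is doubly exponential. Both come from the
worst-case bound $\omega\ge K^{-1}$. We have not revisited the stability and
almost sure convergence theorems of~\cite{GHKV}. Since Lemmas~\ref{lem:random}
and~\ref{lem:MC} do not involve the dynamics, they may also be of use for the
variants studied in~\cite{BDEZ,CLS,HHK}.

\section{Proof of auxiliary results}\label{sec:aux}

\subsection{Variance bounds}

The first lemma is the familiar $\chi^2$ bound for a change of measure. It
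takes the place of the estimate on $\wm-\mathcal M$ that~\cite{GHKV} obtains
from Jensen's inequality.

\begin{lemma}[Bounded reweighting]\label{lem:reweight}
Let $Z$ be a square-integrable random vector, and let $w$ be a random variable
with $0\le w\le K$ and $\E w=1$. Then
\[
  \E\bigl|Z-\E[wZ]\bigr|^2\le K\Var Z .
\]
In particular, \eqref{eq:reweight} holds, and
\begin{equation}\label{eq:reweight-law}
  \int|x-\wm(\rho)|^2\,\rho(\dd x)\le K\,\mom(\rho)
  \qquad\text{for all }\rho\in\mathcal P_2(\R^d).
\end{equation}
\end{lemma}

\begin{proof}
We have $\Var w=\E w^2-1\le K-1$, so by Cauchy--Schwarz
\[
  \E\bigl|Z-\E[wZ]\bigr|^2
  =\Var Z+\bigl|\E[(w-1)(Z-\E Z)]\bigr|^2\le\Var Z+(K-1)\Var Z .
\]
For \eqref{eq:reweight}, take $Z=z^j$ and $w=Jp^j$ with $j$ uniform in
$\{1,\dots,J\}$, and use $\Var Z\le\E|Z|^2$. For \eqref{eq:reweight-law}, take
$Z\sim\rho$ and $w=\omega(Z)/\E\omega(Z)$.
\end{proof}

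The next computation is standard; compare~\cite{CCTT,GHKV}.

\begin{lemma}[Decay of the mean-field variance]\label{lem:decay}
For all $t\ge0$, $\mom(\rb_t)\le\e^{-(2-K\theta)t}\,\mom(\rb_0)$.
\end{lemma}

\begin{proof}
By \eqref{eq:mf},
\[
  \e^t\,\Xb^1_t=X^1_0+\int_0^t\e^s\,\mb_s\,\dd s
  +\sigma\int_0^t\e^sS(\Xb^1_s-\mb_s)\,\dd W^1_s .
\]
The second term is deterministic, and the third is centered and uncorrelated
with $X^1_0$. It\^o's isometry, \eqref{eq:S} and \eqref{eq:reweight-law} give
\[
  \e^{2t}\,\mom(\rb_t)\le\mom(\rb_0)+K\theta\int_0^t\e^{2s}\,\mom(\rb_s)\,\dd s,
\]
and we conclude by Gr\"onwall's inequality.
\end{proof}

\subsection{Monte Carlo estimate with perturbed weights}

The Cauchy--Schwarz inequality bounds $\frac1J\sum_ja_jy_j$ in terms of the
empirical second moment of the $y_j$. The following lemma allows the true
second moment to be used instead, even when the coefficients depend on the
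sample. Its proof uses a standard device from concentration of
measure~\cite{Ledoux}: a function with small variance that vanishes with
probability at least $1/2$ is small in $L^2$.

\begin{lemma}[Averages with bounded random coefficients]\label{lem:random}
Let $y_1,\dots,y_J$ be i.i.d., nonnegative and square integrable. Let
$a_1,\dots,a_J$ be arbitrary $[0,1]$-valued random variables on the same
probability space. Then
\[
  \biggl\|\avg a_jy_j\biggr\|_2
  \le\biggl(2\,\E y_1^2\cdot\avg\E a_j^2\biggr)^{1/2}
     +\biggl(\frac{2\Var y_1}{J}\biggr)^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $v:=\E y_1^2$ and
\[
  F:=\max_{b\in[0,1]^J}
  \biggl\{\avg b_jy_j-\biggl(\frac{2v}{J}\sum_{j=1}^Jb_j^2\biggr)^{1/2}\biggr\}.
\]
The choice $b=0$ shows that $F\ge0$, and the choice $b=a$ shows that
\[
  0\le\avg a_jy_j\le\biggl(\frac{2v}{J}\sum_{j=1}^Ja_j^2\biggr)^{1/2}+F .
\]
It therefore suffices to prove that $\E F^2\le2\Var(y_1)/J$.

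As a function of $(y_1,\dots,y_J)$, $F$ is $1/J$-Lipschitz in each variable.
It is thus square integrable, and the Efron--Stein inequality
(Theorem~\ref{thm:ES}) gives $\Var F\le\Var(y_1)/J$. By Cauchy--Schwarz, $F=0$
whenever $\frac1J\sum_jy_j^2\le2v$, so $\Prob(F>0)\le1/2$ by Markov's
inequality. Hence
\[
  (\E F)^2\le\Prob(F>0)\,\E F^2\le\tfrac12\,\E F^2,
\]
that is, $\E F^2\le2\Var F$.
\end{proof}

When $X^j=\Xb^j$, the last lemma reduces to a Monte Carlo estimate for the
weighted mean as in~\cite{GHV,GHKV}. The centering at $\wm(\rho)$ in its proof
is the one used in~\cite{GHKV}.

\begin{lemma}[Weighted mean with perturbed weights]\label{lem:MC}
Let $\Xb^1,\dots,\Xb^J$ be i.i.d.\ with law $\rho\in\mathcal P_2(\R^d)$, and
let $X^1,\dots,X^J$ be any square-integrable random vectors on the same
probability space. Set
\[
  \xi:=\frac{\sum_j\omega(X^j)\,\Xb^j}{\sum_j\omega(X^j)}-\wm(\rho),
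  \qquad D:=\avg\E|X^j-\Xb^j|^2 .
\]
Then $\E|\xi|^2\le8K^2\,\mom(\rho)\,(J^{-1}+KL^2D)$.
\end{lemma}

\begin{proof}
Write $V:=\mom(\rho)$, $Y^j:=\Xb^j-\wm(\rho)$ and
$a_j:=|\omega(X^j)-\omega(\Xb^j)|$. Since $\omega\ge K^{-1}$,
\begin{equation}\label{eq:xi}
  |\xi|\le K\biggl|\avg\omega(X^j)Y^j\biggr|
  \le K\biggl|\avg\omega(\Xb^j)Y^j\biggr|+\frac KJ\sum_{j=1}^Ja_j|Y^j| .
\end{equation}
The vectors $\omega(\Xb^j)Y^j$ are i.i.d., and they are centered by the
definition of $\wm(\rho)$. Since $\omega\le1$ and $\wm(\rho)$ minimizes
$c\mapsto\E[\omega(\Xb^1)|\Xb^1-c|^2]$,
\[
  \E|\omega(\Xb^1)Y^1|^2\le\E\bigl[\omega(\Xb^1)|Y^1|^2\bigr]
  \le\E\bigl[\omega(\Xb^1)|\Xb^1-\E\Xb^1|^2\bigr]\le V .
\]
So the first term on the right of \eqref{eq:xi} has $L^2$ norm at most
$K\sqrt{V/J}$.

For the second term, apply Lemma~\ref{lem:random} with $y_j=|Y^j|$. By
\eqref{eq:omega}, we have $a_j\in[0,1]$ and $\frac1J\sum_j\E a_j^2\le L^2D$.
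Moreover $\E y_1^2\le KV$ by \eqref{eq:reweight-law}, and
$\Var y_1\le\E|Y^1|^2-|\E Y^1|^2=V$. Altogether,
\[
  \|\xi\|_2\le K\sqrt V\,
  \Bigl((1+\sqrt2)\,J^{-1/2}+\sqrt2\,(KL^2D)^{1/2}\Bigr).
\]
The claim follows by Cauchy--Schwarz, because $(1+\sqrt2)^2+2<8$.
\end{proof}

\appendix

\section{The Efron--Stein inequality}\label{app:ES}

We use the following classical form of the inequality.

\begin{theorem}[{\cite{ES,Steele}; see \cite[Theorem 3.1]{BLM}}]\label{thm:ES}
Let $y_1,\dots,y_J$ be independent random variables, let
$(y_1',\dots,y_J')$ be an independent copy of $(y_1,\dots,y_J)$, and let
$F=\varphi(y_1,\dots,y_J)$ be square integrable. Denote by $F_j'$ the value of
$\varphi$ when $y_j$ is replaced by $y_j'$. Then
\[
  \Var F\le\frac12\sum_{j=1}^J\E(F-F_j')^2 .
\]
\end{theorem}

In Lemma~\ref{lem:random} we have $|F-F_j'|\le|y_j-y_j'|/J$ and
$\E(y_j-y_j')^2=2\Var y_1$, so the right-hand side is at most $\Var(y_1)/J$.

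\section{Comparison of constants}\label{app:constants}

This appendix is not needed for Theorem~\ref{thm:main}. It verifies that
$A\e^{KL^2A}\le C_{\rm MFL}$ under the hypotheses of
\cite[Theorem~2.1]{GHKV}. Write $V:=\mom(\rb_0)$.

The noise condition of~\cite{GHKV} implies
$\theta<\frac23(1+\sqrt K)^{-2}$. Thus $\theta<1/6$, $K\theta<2/3$ and
$\gamma>2/3$, which gives $(\gamma^{-1/2}+2\theta^{1/2})^2\le25/6$. Also
$q^2\le K\theta\le K/(1+\sqrt K)^2$, so $(1-q)^{-1}\le1+\sqrt K$. Therefore
\begin{equation}\label{eq:ours}
  A\le50\,K^2(1+\sqrt K)^2\,V,\qquad KL^2A\le200\,K^4L^2V .
\end{equation}

In our notation, the constant of~\cite{GHKV} is $C_{\rm MFL}=2c_2\e^{2c_1}$,
where
\[
  c_1=\frac{2C_{\mathcal M}^2C_{\rm Q}(1+2\theta)+2}{\kappa},\qquad
  c_2=\frac{(2C_{\mathcal M}^2C_{\rm Q}+C_{\rm WM,2}V)(1+2\theta)}{\kappa}.
\]
Here $\kappa\in(0,1]$, $C_{\mathcal M}=2LK^2$,
$C_{\rm WM,2}=C_{\rm MZ,2}K^2(1+\sqrt K)^2$ and
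\[
  C_{\rm Q}=2^{10}\,C_{{\rm Bad},4,\kappa}^{1/2}\,C_{\rm Raw,8}^2
  \int|x|^8\,\rb_0(\dd x)+2(V+1).
\]
The constants $C_{\rm MZ,2}$, $C_{{\rm Bad},4,\kappa}$ and $C_{\rm Raw,8}$ are
at least $1$; see \cite[Appendix~B]{GHKV}. By Jensen's inequality and the
arithmetic--geometric mean inequality,
\[
  C_{\rm Q}\ge2^{10}V^4+\tfrac23+\tfrac23+\tfrac23\ge16V .
\]
It follows that
\[
  C_{\rm MFL}\ge2\e^4\,K^2(1+\sqrt K)^2\,V\exp\bigl(256\,K^4L^2V\bigr).
\]
Since $2\e^4>50$, this is at least $A\e^{KL^2A}$ by \eqref{eq:ours}.

\end{document}
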